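\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EM}{E^{\mathrm M}}
\newcommand{\ES}{E^{\mathrm S}}
\newcommand{\bM}{b^{\mathrm M}}
\newcommand{\bS}{b^{\mathrm S}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The M\"uller energy is not a lower bound to the Schr\"odinger energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M\"uller functional is obtained from the Hartree--Fock functional by
replacing the density matrix in the exchange term with its square root. Its
minimum has been conjectured to lie below the Schr\"odinger ground-state
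energy of every atom and molecule, and this is known for two electrons. We
show that the conjecture is false for four electrons and two nuclei of large
charge, and likewise for every larger even number of electrons. At fixed
nuclear charge, the violation can grow linearly with the number of electrons.
The proof treats the density matrix as a product of two kernels and determines
the M\"uller energy of a closed shell to second order in the interaction. At
this order, the functional reproduces the correlation energy of a helium-like
ion exactly but omits the London attraction between such ions. With three or
more spin states, the bound fails already for a single nucleus.
\end{abstract}

\maketitle

\section{Introduction}

Density-matrix-functional theory approximates the energy of an $N$-electron
system by an explicit functional of the one-particle reduced density matrix
(1-rdm). The Hartree--Fock functional gives an upper bound to the ground-state
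energy. The functional of M\"uller~\cite{Muller}, derived again by Buijse and
Baerends~\cite{BB}, is found numerically to give energies that are too low; see,
e.g., Ref.~\cite{GPB}. It is also convex~\cite{FLSS}. If its minimum were always
too low, the exact energy would be enclosed between two one-particle theories,
the lower of which has no spurious local minima.

This paper addresses the following question. Let $\EM(N)$ and $\ES(N)$ be the
M\"uller and Schr\"odinger energies of $N$ electrons in the Coulomb field of
fixed nuclei. Is it always true that
\begin{equation}\label{eq:conj}
  \EM(N)\le\ES(N)\;?
\end{equation}
We show that it is not. For four electrons and two nuclei of charge $Z$ at
distance $r/Z$, we prove that
\begin{equation}\label{eq:intro}
  \lim_{Z\to\infty}\bigl[\EM(4)-\ES(4)\bigr]=\frac{4C_6}{r^6}+o(r^{-6}),
  \qquad r\to\infty,
\end{equation}
where $C_6>0$ is the London dispersion coefficient of two hydrogen atoms.

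Frank, Lieb, Seiringer, and Siedentop~\cite{FLSS} proved Eq.~\eqref{eq:conj} for
$N=2$ and any number of nuclei, and raised the problem for general $N$. It has
remained a conjecture~\cite{Sied26a,Sied26b}. For heavy atoms, the two energies
agree through the Dirac--Schwinger term~\cite{Sied09,FMNS}. Closest to the
present work is Siedentop's recent analysis of the M\"uller energy of the dense
electron gas~\cite{Sied26b}. A comparison with the expected high-density
expansion of the exact energy there supports Eq.~\eqref{eq:conj} for $q=2$ spin
states and predicts the opposite inequality for $q\ge5$. We disprove
Eq.~\eqref{eq:conj} unconditionally for every $q\ge2$, and hence in the physical
case.

Our use of a factorized 1-rdm resembles the method by which Tellgren, Kvaal, and
Helgaker~\cite{TKH} represented prescribed densities and currents. They specify
a 1-rdm through a factor, $\gamma=G^\dagger G$, so that positivity is automatic,
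densities are quadratic in the kernel $G$, and the Pauli bound can be checked
separately. We work with $G=\gamma^{1/2}$, both to estimate every 1-rdm
near a closed shell and to construct a nearly optimal one. Treating
$\gamma^{1/2}$ as a two-particle function goes back to Ref.~\cite{FLSS}. The
expansion of $\ES$ in $1/Z$ is classical~\cite{Layzer,Kato}, as is the origin of
dispersion forces~\cite{London,MS,LT}, and their description by density-matrix
functionals has been studied in quantum chemistry~\cite{CP}. What is new here is
the rigorous second-order formula for $\EM$ and the exact cancellation that lets
dispersion decide the sign in Eq.~\eqref{eq:conj}.

Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:shell}, we
expand both energies for an arbitrary closed shell, and in
Section~\ref{sec:mol} we construct the counterexamples.
Section~\ref{sec:disc} discusses their scope. Appendix~\ref{app:loc} collects
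estimates for well-separated nuclei, from which Appendix~\ref{app:proofs}
derives two lemmas used in Section~\ref{sec:mol}.

\section{Background}
\label{sec:background}

The one-particle space is $L^2(\RR^3;\CC^q)$, with $q=2$ for electrons. In
atomic units, $\nu$ nuclei of charge $Z$ at $R_1,\dots,R_\nu$ give the
one-particle Hamiltonian $h=-\frac12\Delta-\sum_kZ|x-R_k|^{-1}$. With
$w(x,y)=|x-y|^{-1}$, the Schr\"odinger energy $\ES(N)$ is the bottom of the
spectrum of
\begin{equation}
  \sum_{i=1}^Nh_{x_i}+\sum_{i<j}w(x_i,x_j)
\end{equation}
on antisymmetric functions. The nuclear repulsion is the same in both theories
and is omitted.

A 1-rdm is an operator $0\le\gamma\le1$ with finite trace and finite kinetic
energy. We write $G=\gamma^{1/2}$ and identify operators with their
matrix-valued kernels. For kernels, $\|\cdot\|$ is the Hilbert--Schmidt norm.
The factor $G$ belongs to $H^1(\RR^6)$, and the density is~\cite{TKH}
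\begin{equation}
  \rho(x)=\int|G(x,y)|^2\dd y\quad\text{a.e.}
\end{equation}
The M\"uller functional is
\begin{equation}\label{eq:muller}
  \mathcal E(\gamma)=\tr h\gamma+D(\rho)-X(G),
\end{equation}
where
\begin{equation}
  D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y,\qquad
  X(G)=\frac12\iint\frac{|G(x,y)|^2}{|x-y|}\dd x\dd y .
\end{equation}
The M\"uller energy $\EM(N)$ is the infimum of $\mathcal E$ over 1-rdms of trace
$N$. This makes sense for all real $N\ge0$.

We use three known facts. First, Hardy's inequality
$\|f/|\cdot-a|\|\le2\|\nabla f\|$ shows that the nuclear potential is
infinitesimally $\Delta$-bounded, uniformly in the nuclear positions. It also
gives
\begin{equation}\label{eq:hardy}
  X(G)\le\|G\|\,\|\nabla_xG\|,\qquad
  \sup_y\int w(x,y)\rho(x)\dd x\le2\|G\|\,\|\nabla_xG\|.
\end{equation}
Second, if $1_{z,t}$ is the indicator function of the ball with center $z$ and
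radius $t$, then~\cite{FdL}
\begin{equation}\label{eq:fdl}
  w(x,y)=\frac1\pi\int_0^\infty\frac{\mathrm dt}{t^5}\int 1_{z,t}(x)1_{z,t}(y)\dd z .
\end{equation}
Hence, multiplying a kernel by $w$ preserves operator positivity, and
$0\le G\le G'$ implies $X(G)\le X(G')$. Third, $\mathcal E$ is convex in
$\gamma$~\cite{FLSS}, so that $\EM(N)$ is convex in $N$.

Now put $R_k=a_k/Z$ and $\lambda=1/Z$. A dilation gives
\begin{equation}\label{eq:scale}
  \EM=Z^2e^{\mathrm M}(\lambda),\qquad \ES=Z^2e^{\mathrm S}(\lambda),
\end{equation}
where $e^{\mathrm M}$ and $e^{\mathrm S}$ are the energies with the interaction
$\lambda w$ and with
\begin{equation}\label{eq:h}
  h=-\tfrac12\Delta-\sum_{k=1}^\nu|x-a_k|^{-1}.
\end{equation}
From now on, $h$ denotes this operator unless otherwise stated.

\section{Closed shells in factorized form}
\label{sec:shell}

\begin{definition}[Closed shell]
The operator $h$ on $L^2(\RR^3)$ has a closed shell of $n$ orbitals with gap
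$g>0$ if it has eigenvalues $\varepsilon_1\le\dots\le\varepsilon_n=:\mu$,
counted with multiplicity, and the rest of its spectrum lies in
$[\mu+g,\infty)$.
\end{definition}

Throughout this section, we assume a closed shell and take $N=qn$. Constants,
including those in $O(\cdot)$, depend only on $\nu$, $n$, $q$, and $g$.

Let $u_1,\dots,u_n$ be real orthonormal eigenfunctions, $p$ the projection onto
their span, and $\bar p=1-p$. Including spin, we write $P=p\otimes1$ and
$Q=1-P$, and we denote the $N$ occupied spin orbitals by $\phi_I$ and their
energies by $\varepsilon_I$. Let $\rho_P$ be the density of $P$, and define
\begin{equation}
  U(x)=\int w(x,y)\rho_P(y)\dd y,\qquad K(x,y)=w(x,y)P(x,y),\qquad F=U-K .
\end{equation}
By Hardy's inequality and Eq.~\eqref{eq:fdl}, $U$ is bounded and $K$ is a
positive Hilbert--Schmidt operator. Both energies will involve the numbers
\begin{equation}
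  e_0=\tr hP,\qquad e_1=D(\rho_P)-X(P),\qquad
  s=\sum_I\ip{QF\phi_I}{(h-\varepsilon_I)^{-1}QF\phi_I}.
\end{equation}
On $L^2(\RR^6)$, we introduce
\begin{equation}
  v_{ij}(x,y)=w(x,y)u_i(x)u_j(y),\qquad
  \mathcal R_{ij}=\bar p_x\bar p_y\,(h_x+h_y-\varepsilon_i-\varepsilon_j)^{-1},\qquad
  \mathcal R=\mathcal R_{nn}.
\end{equation}
The inverse is taken on the range of $\bar p_x\bar p_y$, so that
$0\le\mathcal R_{ij}\le(2g)^{-1}$.

\subsection{The blocks of the factor}

For a 1-rdm $\gamma=G^2$ of trace $N$, set
\begin{equation}
  \beta=QGP,\qquad\delta=QGQ,\qquad\eta=P-PGP,\qquad
  \Theta=G-P=\beta+\beta^\dagger+\delta-\eta .
\end{equation}
The energy needed to excite the closed shell is measured by
\begin{equation}
  \mathcal S(\beta)=\sum_I\ip{\beta\phi_I}{(h-\varepsilon_I)\beta\phi_I},\qquad
  \mathcal T(\delta)=\tr\,\delta(h-\mu)\delta
  =\tfrac12\ip{\delta}{(h_x+h_y-2\mu)\delta}.
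\end{equation}
The last equality holds because $\delta$ is Hermitian and $h$ is real. Thus,
$\delta$ enters in the same way as a two-electron wave function.

\begin{lemma}\label{lem:blocks}
Every 1-rdm of trace $N$ satisfies $\eta\ge0$ and
\begin{align}
  \tr h\gamma-e_0&\ge\mathcal S(\beta)+\mathcal T(\delta),\label{eq:gapbound}\\
  \tr\eta+\|\Theta\|^2+\|\nabla_x\Theta\|^2&\le
  C\bigl[\mathcal S(\beta)+\mathcal T(\delta)\bigr].\label{eq:coercive}
\end{align}
\end{lemma}

\begin{proof}
Since $0\le G\le1$, we have $G^2\le G$ and $(1-G)^2\le1-G$. Compressing these
inequalities with $P$ gives
\begin{equation}\label{eq:pauli}
  P-P\gamma P\ge\eta\ge\eta^2+\beta^\dagger\beta .
\end{equation}
Also, $Q\gamma Q=\beta\beta^\dagger+\delta^2$. As $\tr\gamma=\tr P$,
\begin{equation*}
  \tr h\gamma-e_0=\tr(h-\mu)(\beta\beta^\dagger+\delta^2)
  +\tr(\mu-h)(P-P\gamma P).
\end{equation*}
The operator $(\mu-h)P$ is positive. By Eq.~\eqref{eq:pauli}, the last trace is
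therefore at least $\tr(\mu-h)\beta^\dagger\beta$, which proves
Eq.~\eqref{eq:gapbound}.

Equation~\eqref{eq:pauli} and the trace condition further give
\begin{equation*}
  \|\eta\|^2\le\tr\eta\le\tr(P-P\gamma P)=\tr Q\gamma Q=\|\beta\|^2+\|\delta\|^2 .
\end{equation*}
On the range of $Q$, the bounds $h-\mu\ge g$ and $h\ge-\frac14\Delta-C$ imply
$h-\mu\ge c(1-\Delta)$ as forms. Hence, $\mathcal S+\mathcal T$ controls
$(1-\Delta)^{1/2}\beta$ and $(1-\Delta)^{1/2}\delta$ in norm. The remaining part
$\beta^\dagger-\eta$ of $\Theta$ has its range in that of $P$, where
$(1-\Delta)^{1/2}$ is bounded. This proves Eq.~\eqref{eq:coercive}.
\end{proof}

\subsection{The M\"uller energy}

\begin{theorem}\label{thm:muller}
As $\lambda\downarrow0$,
\begin{equation*}
  e^{\mathrm M}(\lambda)=e_0+\lambda e_1-\lambda^2(s+\bM)+O(\lambda^3),\qquad
  \bM=\frac q2\sum_{i,j=1}^n\ip{v_{ii}}{\mathcal Rv_{jj}} .
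\end{equation*}
\end{theorem}

\begin{proof}
The kernel $K$ equals $\sum_iv_{ii}$ times the unit spin matrix, so that
$\bM=\frac12\ip K{\mathcal RK}$. Completing squares, we find for $\theta>0$ that
\begin{equation}\label{eq:squares}
  \theta\mathcal S(\beta)+2\lambda\Re\tr F\beta\ge-\frac{\lambda^2s}{\theta},\qquad
  \theta\mathcal T(\delta)-\lambda\tr K\delta\ge-\frac{\lambda^2\bM}{\theta}.
\end{equation}
For $\theta=1$, equality holds at $\beta=\lambda\beta_0$ and
$\delta=\lambda\delta_0$, where
\begin{equation}
  \beta_0=-\sum_I(h-\varepsilon_I)^{-1}QF|\phi_I\rangle\langle\phi_I|,\qquad
  \delta_0=\mathcal RK .
\end{equation}

\emph{Lower bound.} We have $\gamma-P=\beta+\beta^\dagger-2\eta+\Theta^2$. Since
$D$ is convex and $U\ge0$,
\begin{equation*}
  D(\rho)\ge D(\rho_P)+\tr U(\gamma-P)\ge D(\rho_P)+2\Re\tr U\beta-C\tr\eta .
\end{equation*}
The exchange term is quadratic in $G$, and so
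\begin{equation*}
  X(G)=X(P)+2\Re\tr K\beta+\tr K\delta-\tr K\eta+X(\Theta).
\end{equation*}
Here $\tr K\eta\ge0$, while $X(\Theta)\le\|\Theta\|\|\nabla_x\Theta\|$ by
Eq.~\eqref{eq:hardy}. Lemma~\ref{lem:blocks} now shows that
\begin{multline*}
  \tr h\gamma+\lambda[D(\rho)-X(G)]\\
  \ge e_0+\lambda e_1+(1-C\lambda)[\mathcal S(\beta)+\mathcal T(\delta)]
  +2\lambda\Re\tr F\beta-\lambda\tr K\delta
\end{multline*}
for every 1-rdm of trace $N$. The lower bound follows from
Eq.~\eqref{eq:squares} with $\theta=1-C\lambda$.

\emph{Upper bound.} We construct the factor explicitly. The kernel $\delta_0$ is
bounded in $H^1(\RR^6)$. It is positive as an operator, because
\begin{equation*}
  \delta_0=\int_0^\infty\mathrm e^{-t(h-\mu)}QKQ\,\mathrm e^{-t(h-\mu)}\dd t .
\end{equation*}
Let $\phi_N$ have energy $\mu$. Choose $\tau=O(\lambda^2)$ such that
$2\tau-\tau^2=\lambda^2\|\delta_0\|^2$, and put
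\begin{equation}\label{eq:trial}
  G=\mathrm e^{\lambda A}\bigl(P-\tau|\phi_N\rangle\langle\phi_N|
  +\lambda\delta_0\bigr)\mathrm e^{-\lambda A},\qquad A=\beta_0-\beta_0^\dagger .
\end{equation}
For small $\lambda$, we have $0\le G\le1$ and $\tr G^2=N$. Thus $\gamma=G^2$ is a
1-rdm with square root $G$.

The operator $A$ is bounded from $L^2$ to $H^1$, so the exponentials may be
expanded in $H^1$. The orbitals $\mathrm e^{\lambda A}\phi_I$ have total energy
$e_0+\lambda^2\mathcal S(\beta_0)+O(\lambda^3)$. Since $(h-\mu)\phi_N=0$ and the
trace is fixed,
\begin{equation*}
  \tr h\gamma=e_0+\lambda^2[\mathcal S(\beta_0)+\mathcal T(\delta_0)]+O(\lambda^3).
\end{equation*}
Moreover, $G=P+\lambda(\beta_0+\beta_0^\dagger+\delta_0)+O(\lambda^2)$ in
$H^1(\RR^6)$. By Eq.~\eqref{eq:hardy}, $D(\rho)-X(G)$ is a continuous polynomial
in $G$ on this space, whence
\begin{equation*}
  D(\rho)-X(G)=e_1+\lambda[2\Re\tr F\beta_0-\tr K\delta_0]+O(\lambda^2).
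\end{equation*}
The equality case of Eq.~\eqref{eq:squares} completes the proof.
\end{proof}

\subsection{The Schr\"odinger energy}

The corresponding expansion of the exact energy is standard. We include its
derivation to fix the constants.

\begin{theorem}\label{thm:schr}
As $\lambda\downarrow0$,
\begin{equation*}
  e^{\mathrm S}(\lambda)=e_0+\lambda e_1-\lambda^2(s+\bS)+O(\lambda^3),\qquad
  \bS=\frac12\sum_{i,j=1}^n\bigl[q^2\ip{v_{ij}}{\mathcal R_{ij}v_{ij}}
  -q\ip{v_{ij}}{\mathcal R_{ij}v_{ji}}\bigr].
\end{equation*}
\end{theorem}

\begin{proof}
The lowest eigenvalue $e_0$ of $H_0=\sum_ih_{x_i}$ is simple and has a gap of at
least $g$. Its eigenvector $\Phi$ is the Slater determinant of the $\phi_I$.
With $W=\sum_{i<j}w(x_i,x_j)\ge0$, Hardy's inequality bounds $W(H_0-z)^{-1}$
uniformly on the circle $|z-e_0|=g/2$. Analytic perturbation
theory~\cite[Chap.~VII]{Kato} then gives
\begin{equation*}
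  e^{\mathrm S}(\lambda)=e_0+\lambda\ip\Phi{W\Phi}
  -\lambda^2\ip{\Phi'}{(H_0-e_0)^{-1}\Phi'}+O(\lambda^3),
\end{equation*}
where $\ip\Phi{W\Phi}=e_1$ and $\Phi'=W\Phi-e_1\Phi$.

By the Slater--Condon rules, $\Phi'$ is a sum of two kinds of terms. In the
first, one orbital $\phi_I$ is replaced by $QF\phi_I$. In the second, a
normalized pair $\phi_I\wedge\phi_J$ with $I<J$ is replaced by
$Q_xQ_y\,w\,\phi_I\wedge\phi_J$. Terms with different holes lie in orthogonal
invariant subspaces of $H_0$. On these, $H_0-e_0$ acts as $h-\varepsilon_I$ and
as $h_x+h_y-\varepsilon_I-\varepsilon_J$, respectively. The first kind of term
contributes $s$. In the second, summation over spins gives $q^2$ for the direct
part and $q$ for the exchange part, which yields $\bS$.
\end{proof}

\subsection{Summary}

The numbers $e_0$, $e_1$, and $s$ are common to the two expansions. Undoing the
scaling in Eq.~\eqref{eq:scale}, we obtain the only result of this section that
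is needed below.

\begin{theorem}\label{thm:summary}
Suppose that the operator~\eqref{eq:h} has a closed shell of $n$ orbitals with
gap $g$. There is a constant $C=C(\nu,n,q,g)$ such that, for nuclei of charge
$Z\ge C$ at the points $a_k/Z$,
\begin{equation*}
  \bigl|\EM(qn)-\ES(qn)-(\bS-\bM)\bigr|\le C/Z .
\end{equation*}
\end{theorem}

\section{Molecules that violate the bound}
\label{sec:mol}

Consider first one nucleus, with $n=1$ and $g=3/8$. Then
\begin{equation}\label{eq:atom}
  \bS-\bM=\tfrac12q(q-2)\ip{v_{11}}{\mathcal Rv_{11}} .
\end{equation}
The inner product is strictly positive. Indeed, $v_{11}$ is unbounded near
$x=y$, whereas $p_xv_{11}$, $p_yv_{11}$, and $p_xp_yv_{11}$ are bounded, so that
$\bar p_x\bar p_yv_{11}\ne0$. Theorem~\ref{thm:summary} therefore settles the
case of more than two spin states.

\begin{theorem}\label{thm:spin}
Let $q\ge3$. For one nucleus of sufficiently large charge, $\EM(q)>\ES(q)$.
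\end{theorem}

For $q=2$, which we assume from here on, the right-hand side of
Eq.~\eqref{eq:atom} vanishes. A helium-like ion thus satisfies
Eq.~\eqref{eq:conj} with no margin at this order. We exploit this by bringing
several such ions together.

\subsection{Localized orbitals}

Let $\nu\ge2$, and let $a_1,\dots,a_\nu$ be the vertices of a regular polygon of
side $r$. For $\nu=2$, these are two points at distance $r$. The symmetry
ensures that all ions have the same orbital energy. Constants may now depend on
$\nu$ but not on $r$.

\begin{lemma}\label{lem:local}
For large $r$, the operator $h$ has a closed shell of $n=\nu$ orbitals with gap
$g=1/5$, and $\varepsilon_\nu-\varepsilon_1\le C\mathrm e^{-cr}$ with $c>0$. The
range of $p$ has a real orthonormal basis $\chi_1,\dots,\chi_\nu$ such that the
functions $V_{kl}(x,y)=w(x,y)\chi_k(x)\chi_l(y)$ satisfy
\begin{equation*}
  |\ip{V_{kk}}{\mathcal RV_{ll}}|+|\ip{V_{kl}}{\mathcal RV_{lk}}|
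  \le C\mathrm e^{-cr},\qquad k\ne l .
\end{equation*}
\end{lemma}

To describe the terms that are not exponentially small, let
$h^{\mathrm H}=-\frac12\Delta-|\xi|^{-1}$ be the hydrogen Hamiltonian and
$\omega(\xi)=\pi^{-1/2}\mathrm e^{-|\xi|}$ its ground state. For a unit vector
$e$, define
\begin{equation}\label{eq:c6}
\begin{gathered}
  \Xi(\xi,\zeta)=[\xi\cdot\zeta-3(e\cdot\xi)(e\cdot\zeta)]\,\omega(\xi)\omega(\zeta),\\
  \Psi=(h^{\mathrm H}_\xi+h^{\mathrm H}_\zeta+1)^{-1}\Xi,\qquad C_6=\ip\Xi\Psi .
\end{gathered}
\end{equation}
The inverse is taken on functions that are odd in both $\xi$ and $\zeta$, where
the operator is at least $3/4$. Hence $C_6>0$, and by rotation invariance $C_6$
does not depend on $e$. Its numerical value, which we do not use, is about
$6.499$~\cite{PB}.

\begin{lemma}\label{lem:london}
For the same basis and $k\ne l$, we have
$|a_k-a_l|^6\ip{V_{kl}}{\mathcal RV_{kl}}\to C_6$ as $r\to\infty$.
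\end{lemma}

Both lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{The missing dispersion energy}

The resolvent identity and Lemma~\ref{lem:local} show that
$\mathcal R_{ij}-\mathcal R$ has operator norm $O(\mathrm e^{-cr})$. The
$v_{ij}$ are bounded in $L^2$, so we may replace each $\mathcal R_{ij}$ in $\bS$
by $\mathcal R$ at an exponentially small cost. The resulting sum, like $\bM$,
is unchanged by a real orthogonal change of basis in the range of $p$. In the
basis $\chi_k$, we therefore have
\begin{align}
  \bS&=\sum_k\ip{V_{kk}}{\mathcal RV_{kk}}
  +\sum_{k\ne l}\bigl[2\ip{V_{kl}}{\mathcal RV_{kl}}
  -\ip{V_{kl}}{\mathcal RV_{lk}}\bigr]+O(\mathrm e^{-cr}),\\
  \bM&=\sum_k\ip{V_{kk}}{\mathcal RV_{kk}}
  +\sum_{k\ne l}\ip{V_{kk}}{\mathcal RV_{ll}} .
\end{align}
The first sums are identical. They contain the correlation within each ion,
including its modification by the other nuclei. Subtracting and using
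Lemma~\ref{lem:local} again, we get
\begin{equation}
  \bS-\bM=4\sum_{k<l}\ip{V_{kl}}{\mathcal RV_{kl}}+O(\mathrm e^{-cr}).
\end{equation}
Together with Lemma~\ref{lem:london} and Theorem~\ref{thm:summary}, this
establishes our main result, of which Eq.~\eqref{eq:intro} is the case $\nu=2$.

\begin{theorem}\label{thm:main}
Let $q=2$ and $\nu\ge2$. Place nuclei of charge $Z$ at the points $a_k/Z$, where
the $a_k$ form a regular $\nu$-gon of side $r$. There are constants $r_0$ and
$C$, depending only on $\nu$, such that for $r\ge r_0$ and $Z\ge C$,
\begin{equation*}
  \bigl|\EM(2\nu)-\ES(2\nu)-\Lambda(r)\bigr|\le C/Z .
\end{equation*}
Here $\Lambda(r)$ is independent of $Z$ and satisfies
\begin{equation*}
  \Lambda(r)=4C_6\sum_{k<l}|a_k-a_l|^{-6}+o(r^{-6}),\qquad r\to\infty .
\end{equation*}
In particular, after enlarging $r_0$ and $C$, we have $\EM(2\nu)>\ES(2\nu)$
whenever $r\ge r_0$ and $Z\ge Cr^6$.
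\end{theorem}

\subsection{Lifting the restriction to even electron numbers}

In Theorem~\ref{thm:main}, the number of electrons is even and the required
charge depends on it. Both features can be removed for large $N$, and the
violation then becomes extensive.

\begin{theorem}\label{thm:extensive}
Let $q=2$. There are an integer $Z$ and constants $c,C>0$ with the following
property. For every integer $N\ge4$, there is an arrangement of
$2\lfloor N/4\rfloor$ nuclei of charge $Z$ such that
\begin{equation*}
  \EM(N)-\ES(N)\ge cN-C .
\end{equation*}
\end{theorem}

\begin{proof}
We return to unscaled variables. By Theorem~\ref{thm:main}, we may fix a pair of
nuclei of integer charge $Z$ whose energies satisfy
$\sigma:=\EM_*(4)-\ES_*(4)>0$. By convexity, there is a real $\kappa$ such that
\begin{equation}\label{eq:tangent}
  \EM_*(t)\ge\EM_*(4)-\kappa(t-4),\qquad t\ge0 .
\end{equation}
Write $N=4\ell+j$ with $0\le j\le3$. Place $\ell$ copies of the pair along the
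first coordinate axis with spacing $L$. We let $L\to\infty$ at fixed $N$.

As a trial state, take the antisymmetrized product of a compactly supported
approximate ground state at each pair and $j$ distant, widely spread orbitals.
This gives
\begin{equation}\label{eq:Supper}
  \limsup_{L\to\infty}\ES(N)\le\ell\,\ES_*(4).
\end{equation}

For the M\"uller energy, we localize as in Ref.~\cite{FLSS}. Let $\gamma=G^2$
have trace $N$ and satisfy $\mathcal E(\gamma)\le\EM(N)+1/L$. By Hardy's
inequality, $\|\nabla_xG\|$ is bounded uniformly in $L$. The middle third of the
interval between two consecutive pairs contains at least $\sqrt L/4$ disjoint
slabs of width $\sqrt L$. One of them therefore has $\int\rho=O(L^{-1/2})$. Let
$T$ be the union of the slabs so chosen.

Take smooth functions $\theta_1,\dots,\theta_\ell\ge0$ of the first coordinate
with $\sum_i\theta_i^2=1$ and $|\nabla\theta_i|=O(L^{-1/2})$. We require that
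they take only the values $0$ and $1$ outside $T$, and that $\theta_i$ vanishes
within distance $L/4$ of every pair but the $i$th. Put
$\gamma_i=\theta_i\gamma\theta_i$, and let $h_i$ be the one-particle Hamiltonian
of the $i$th pair. The IMS localization formula and $w\ge0$ give
\begin{equation*}
  \tr h\gamma\ge\sum_i\tr h_i\gamma_i-O(L^{-1}),\qquad
  D(\rho)\ge\sum_iD(\theta_i^2\rho).
\end{equation*}
For the exchange term, we have
\begin{equation*}
  X(G)-\sum_iX(\theta_iG\theta_i)=\frac12\iint\frac{|G(x,y)|^2}{|x-y|}
  \Bigl[1-\sum_i\theta_i(x)^2\theta_i(y)^2\Bigr]\dd x\dd y .
\end{equation*}
If $x\notin T$, the bracket equals $\theta_i(x)^2-\theta_i(y)^2$ for some $i$ and
is $O(L^{-1/2}|x-y|)$. This region contributes $O(L^{-1/2})$. By the
Cauchy--Schwarz and Hardy inequalities, the region $x\in T$ contributes at most
$(\int_T\rho)^{1/2}\|\nabla_yG\|=O(L^{-1/4})$.

Finally, $(\theta_iG\theta_i)^2\le\gamma_i$. Operator monotonicity of the square
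root gives $\theta_iG\theta_i\le\gamma_i^{1/2}$, and hence
$X(\theta_iG\theta_i)\le X(\gamma_i^{1/2})$. Each $\gamma_i$ is a 1-rdm, and the
traces add up to $N$. Using Eq.~\eqref{eq:tangent}, we conclude that
\begin{equation*}
  \EM(N)\ge\sum_i\EM_*(\tr\gamma_i)-o(1)\ge\ell\,\EM_*(4)-\kappa j-o(1).
\end{equation*}
With Eq.~\eqref{eq:Supper}, this gives
$\EM(N)-\ES(N)\ge\ell\sigma-3|\kappa|-1$ for large $L$. The theorem follows with
$c=\sigma/4$.
\end{proof}

\section{Discussion}
\label{sec:disc}

We have shown that the two-electron theorem of Ref.~\cite{FLSS} does not extend
to general molecules. The bound~\eqref{eq:conj} fails for every even $N\ge4$ and
for every sufficiently large odd $N$. By Theorem~\ref{thm:extensive}, it cannot
be restored by a correction that is $o(N)$ at fixed nuclear charge. The examples
use only Coulomb potentials with integer charges. Since the M\"uller energy was
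minimized over all 1-rdms, they apply equally to the spin-restricted functional.

The reason for the failure can be read off from Theorems~\ref{thm:muller}
and~\ref{thm:schr}. The exact wave function has a separate correlation amplitude
for each pair of occupied orbitals. The M\"uller functional has only the one
kernel $\delta$, and it is driven only by the diagonal pairs $v_{ii}$. When the
occupied orbitals are localized on different nuclei, the pairs $V_{kl}$ with
$k\ne l$ are missing, and these carry the dispersion energy.

Our counterexamples are highly charged positive ions, and we have not computed
the smallest charge that suffices. The method relies on the correlation energy
of each fragment being reproduced almost exactly. It does not decide
Eq.~\eqref{eq:conj} for neutral molecules, for single atoms with $q=2$, or for
$N=3$, and it is consistent with the numerical evidence for ordinary molecules.
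Any proof in those cases must, however, make use of the restriction imposed. In
particular, it cannot proceed by bounding the repulsion energy of every wave
function from below by $D(\rho)-X(\gamma^{1/2})$, unless $N=3$.

\appendix

\section{Well-separated nuclei}
\label{app:loc}

We work in the setting of Lemma~\ref{lem:local}, with $r$ large. Put
$\omega_k=\omega(\cdot-a_k)$ and $h_k=-\frac12\Delta-|x-a_k|^{-1}$. The methods
of this appendix are standard~\cite{MS,CT}.

\subsection{The low-lying spectrum}

Choose a smooth partition $\sum_{k=0}^\nu J_k^2=1$ with $|\nabla J_k|\le C/r$.
For $k\ge1$, we take $J_k$ supported in $|x-a_k|<r/2$ and equal to $1$ for
$|x-a_k|\le r/4$. Since
$h_k\ge-\frac18-\frac38|\omega_k\rangle\langle\omega_k|$, the IMS formula gives
\begin{equation}
  h\ge-\frac18-\frac Cr-\frac38\sum_{k=1}^\nu|J_k\omega_k\rangle\langle J_k\omega_k| .
\end{equation}
The $J_k\omega_k$ are orthogonal and have norm at most one. Hence
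$h\ge-\frac12-C/r$, and the spectrum below $-\frac14$ consists of at most $\nu$
eigenvalues. On the other hand, $\|(h+\frac12)\omega_k\|\le C/r$, and the
overlaps of distinct $\omega_k$ are exponentially small. By the min--max
principle, there are exactly $\nu$ such eigenvalues, and
\begin{equation}\label{eq:spec}
  \varepsilon_i=-\tfrac12+O(r^{-1}),\qquad h\bar p\ge-\tfrac14\bar p,\qquad
  \|\bar p\,\omega_k\|\le C/r .
\end{equation}

\subsection{Exponential weights}

Fix a smooth function $\vartheta$ with $0\le\vartheta'\le1$, such that
$\vartheta(t)=t$ for $t\le1/4$ and $\vartheta(t)=1/3$ for $t\ge1/2$. Define
\begin{equation}
  f_k(x)=r\,\vartheta\bigl(r^{-1}\sqrt{1+|x-a_k|^2}\bigr).
\end{equation}
The first and second derivatives of $f_k$ are bounded uniformly in $r$, and
\begin{equation}\label{eq:weights}
  \min\{|x-a_k|,r/4\}\le f_k(x)\le\min\{1+|x-a_k|,r/3\},\qquad
  f_k+f_l\ge r/3\quad(k\ne l).
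\end{equation}

\begin{lemma}\label{lem:ct}
There is an $\alpha\in(0,1/2]$ such that
$\mathrm e^{\alpha f_k}p\,\mathrm e^{-\alpha f_k}$ and
$\mathrm e^{\alpha f_k(x)}\mathcal R\,\mathrm e^{-\alpha f_k(x)}$ are bounded
operators, uniformly for large $r$.
\end{lemma}

\begin{proof}
Let $z$ lie on the circle $|z+\frac12|=\frac18$ or in $(-\infty,-\frac23]$. By
Eq.~\eqref{eq:spec} and Hardy's inequality, $(h-z)^{-1}$ and
$\nabla(h-z)^{-1}$ are uniformly bounded. Furthermore,
\begin{equation*}
  \mathrm e^{\alpha f_k}h\,\mathrm e^{-\alpha f_k}-h
  =\alpha\nabla f_k\cdot\nabla+\tfrac12\alpha\Delta f_k-\tfrac12\alpha^2|\nabla f_k|^2 .
\end{equation*}
For small $\alpha$, a Neumann series therefore bounds
$\mathrm e^{\alpha f_k}(h-z)^{-1}\mathrm e^{-\alpha f_k}$ uniformly. Integration
over the circle proves the claim for $p$, and hence also for $\bar p$.

Next, write $\mathcal R=\bar p_x\cdot\bar p_y(h_x+h_y-2\mu)^{-1}$. On the range
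of $\bar p_y$, Eq.~\eqref{eq:spec} gives $2\mu-h_y\le-\frac23$. In the spectral
representation of $h_y$, the second factor is thus a direct integral of
resolvents $(h_x-z)^{-1}$ with $z\le-\frac23$. The weight commutes with $h_y$,
so the claim for $\mathcal R$ follows.
\end{proof}

We call a function $\psi$ of $x$, or of $(x,y)$, \emph{localized at $k$} if
$\|\mathrm e^{\alpha f_k(x)}\psi\|$ is bounded uniformly in $r$. By
Lemma~\ref{lem:ct}, $p$ and $\mathcal R$ preserve this property. By
Eq.~\eqref{eq:weights}, if $\psi$ is localized at $k$ and $\psi'$ at $l\ne k$,
then
\begin{equation}\label{eq:overlap}
  |\ip\psi{\psi'}|\le C\mathrm e^{-\alpha r/3}.
\end{equation}

\section{Proofs of the lemmas in Section~\ref{sec:mol}}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:local}}

\begin{proof}
The closed-shell property follows from Eq.~\eqref{eq:spec}. The function
$\mathrm e^{\alpha f_k}\omega_k$ is bounded in $H^1$. Hence $\omega_k$ and
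$p\omega_k$ are localized at $k$, and by Hardy's inequality so is
$h\omega_k=-\frac12\omega_k-\sum_{m\ne k}|x-a_m|^{-1}\omega_k$.

Consider the real symmetric matrices
\begin{equation*}
  S_{kl}=\ip{p\omega_k}{p\omega_l},\qquad
  B_{kl}=\ip{p\omega_k}{hp\omega_l}=\ip{p\omega_k}{h\omega_l}.
\end{equation*}
By Eq.~\eqref{eq:overlap}, their off-diagonal entries are
$O(\mathrm e^{-\alpha r/3})$. Rotation of the polygon through $2\pi/\nu$
commutes with $h$ and permutes the $\omega_k$ cyclically, so each matrix has a
constant diagonal. By Eq.~\eqref{eq:spec}, $S_{11}=1+O(r^{-2})$. Therefore,
\begin{equation}\label{eq:lowdin}
  \chi_k=\sum_l(S^{-1/2})_{lk}\,p\omega_l
  =S_{11}^{-1/2}p\omega_k+O(\mathrm e^{-\alpha r/3})
  =\omega_k+O(r^{-1})
\end{equation}
defines a real orthonormal basis of the range of $p$, the errors being in $L^2$.
In this basis, $h$ has the matrix $S^{-1/2}BS^{-1/2}$. It differs from a
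multiple of the identity by $O(\mathrm e^{-\alpha r/3})$, which bounds
$\varepsilon_\nu-\varepsilon_1$.

Since $f_k\le r/3$, Eq.~\eqref{eq:lowdin} also shows that $\chi_k$ is localized
at $k$. Hardy's inequality in $y$ gives
\begin{equation*}
  \|\mathrm e^{\alpha f_k(x)}V_{kl}\|
  \le2\|\mathrm e^{\alpha f_k}\chi_k\|\,\|\nabla\chi_l\|\le C .
\end{equation*}
Thus $V_{kl}$ and $\mathcal RV_{kl}$ are localized at $k$ for every $l$, and the
last assertion of the lemma follows from Eq.~\eqref{eq:overlap}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:london}}

\begin{proof}
Write $a_k-a_l=de$, where $d\ge r$ and $e$ is a fixed unit vector. Use the
coordinates $\xi=x-a_k$ and $\zeta=y-a_l$, and regard $\Xi$ and $\Psi$ in
Eq.~\eqref{eq:c6} as functions of $(x,y)$. Define
\begin{equation*}
  \tilde w=\frac1{|de+\xi-\zeta|}-\frac{1_{\{|\xi|\le r/4\}}}{|de+\xi|}
  -\frac{1_{\{|\zeta|\le r/4\}}}{|de-\zeta|}+\frac1d .
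\end{equation*}
Each of the last three terms is bounded and depends on at most one variable.
Since $\bar p\chi_k=\bar p\chi_l=0$, it follows that
\begin{equation*}
  \bar p_x\bar p_yV_{kl}=\bar p_x\bar p_y\,\tilde w\,\chi_k(x)\chi_l(y).
\end{equation*}

On the set where $|\xi|>r/4$ or $|\zeta|>r/4$, the function
$\tilde w\chi_k\chi_l$ has exponentially small norm. This follows from the
localization of one orbital and Hardy's inequality for the other. On the
complementary set, Taylor's formula gives
\begin{equation*}
  d^3\tilde w=\xi\cdot\zeta-3(e\cdot\xi)(e\cdot\zeta)
  +O\bigl(d^{-1}(|\xi|+|\zeta|)^3\bigr).
\end{equation*}
There, by Eq.~\eqref{eq:weights}, the function
$\mathrm e^{\alpha(|\xi|+|\zeta|)}\chi_k\chi_l$ is bounded in $L^2$. Combined with
Eq.~\eqref{eq:lowdin}, this shows that $d^3\tilde w\chi_k\chi_l-\Xi\to0$ in
$L^2$. Consequently,
\begin{equation}\label{eq:reduce}
  d^6\ip{V_{kl}}{\mathcal RV_{kl}}=\ip\Xi{\mathcal R\Xi}+o(1).
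\end{equation}

It remains to identify $\mathcal R\Xi$. We have $\Psi\in H^2(\RR^6)$ and
\begin{equation*}
  (h_x+h_y-2\mu)\Psi-\Xi=-(1+2\mu)\Psi-\sum_{m\ne k}\frac{\Psi}{|x-a_m|}
  -\sum_{m\ne l}\frac{\Psi}{|y-a_m|}.
\end{equation*}
The right-hand side tends to zero in $L^2$. For the first term, this follows
from Eq.~\eqref{eq:spec}. For the others, approximate $\Psi$ in $H^1$ by
functions of compact support in $(\xi,\zeta)$ and use Hardy's inequality.
Applying $\mathcal R$, we obtain $\mathcal R\Xi=\bar p_x\bar p_y\Psi+o(1)$.

By Eq.~\eqref{eq:lowdin}, $p-\sum_m|\omega_m\rangle\langle\omega_m|$ tends to
zero in norm. In the variable $x$, the function $\Psi$ is orthogonal to
$\omega_k$ by parity, while each $\omega_m$ with $m\ne k$ tends weakly to zero as
a function of $\xi$. Hence $p_x\Psi\to0$, and in the same way $p_y\Psi\to0$.
Thus $\mathcal R\Xi=\Psi+o(1)$, and the right-hand side of
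Eq.~\eqref{eq:reduce} tends to $\ip\Xi\Psi=C_6$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Muller} A.~M.~K. M\"uller, Phys. Lett. A \textbf{105}, 446 (1984).
\bibitem{BB} M.~A. Buijse and E.~J. Baerends, Mol. Phys. \textbf{100}, 401 (2002).
\bibitem{GPB} O. Gritsenko, K. Pernal, and E.~J. Baerends, J. Chem. Phys.
\textbf{122}, 204102 (2005).
\bibitem{FLSS} R.~L. Frank, E.~H. Lieb, R. Seiringer, and H. Siedentop,
Phys. Rev. A \textbf{76}, 052517 (2007).
\bibitem{Sied26a} H. Siedentop, \emph{On Cs\'anyi's and Arias' functional for
ground states energy of multi-particle fermion systems: asymptotics},
arXiv:2603.15301.
\bibitem{Sied26b} H. Siedentop, \emph{Two correlation scales in homogeneous
density-matrix functionals: the M\"uller logarithm and the sharp
Cs\'anyi--Arias asymptotics}, arXiv:2611.18018.
\bibitem{Sied09} H. Siedentop, J. Phys. A \textbf{42}, 085201 (2009).
\bibitem{FMNS} R.~L. Frank, L. Meng, P.~T. Nam, and H. Siedentop,
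\emph{Eigenvalue asymptotics of M\"uller minimizers for atoms and molecules},
arXiv:2604.18386.
\bibitem{TKH} E. Tellgren, S. Kvaal, and T. Helgaker, \emph{Fermion
$N$-representability for prescribed density and paramagnetic current density},
Phys. Rev. A \textbf{89}, 012515 (2014).
\bibitem{Layzer} D. Layzer, Ann. Phys. (N.Y.) \textbf{8}, 271 (1959).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed. (Springer, Berlin, 1976).
\bibitem{London} F. London, Z. Phys. \textbf{63}, 245 (1930).
\bibitem{MS} J.~D. Morgan III and B. Simon, Int. J. Quantum Chem. \textbf{17},
1143 (1980).
\bibitem{LT} E.~H. Lieb and W.~E. Thirring, Phys. Rev. A \textbf{34}, 40 (1986).
\bibitem{CP} J. Cioslowski and K. Pernal, J. Chem. Phys. \textbf{116}, 4802 (2002).
\bibitem{FdL} C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. \textbf{2},
119 (1986).
\bibitem{PB} L. Pauling and J.~Y. Beach, Phys. Rev. \textbf{47}, 686 (1935).
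\bibitem{CT} J.~M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\end{thebibliography}

\end{document}
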